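\documentclass{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Exact simulation of generalised inverse Gaussian and generalised hyperbolic L\'evy bridges at uniformly bounded expected cost}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for generalised inverse Gaussian (GIG) and generalised hyperbolic (GH) L\'evy processes calls for paths that are conditioned on observed values. Outside a few edge cases no closed form is known for their transition densities, and point process methods give unconditioned paths with a truncation error. In this paper the conditioned processes are simulated exactly. The expected number of random variates, Bessel function evaluations and scalar root-findings per sample is bounded uniformly over all times, all endpoints, however improbable, and all values of the parameters $\delta$ and $\gamma$. The bound depends only on the index $\lambda$, and is an absolute constant for $\lambda\geq-1$. For GH processes the bound holds in every dimension, apart from a final Gaussian draw, and also when the endpoint is observed in Gaussian noise. The results are proved for every subordinator with a doubling Thorin measure, and so cover the bridges of tempered stable subordinators and of isotropic stable and CGMY processes as well. The method gives each jump an auxiliary mark and conditions on the smallest mark, which leaves a smooth problem with a single scale. It also yields non-negative unbiased estimators of the transition densities with uniformly bounded relative error.

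\textbf{Keywords:} L\'evy bridge, generalised inverse Gaussian process, generalised hyperbolic process, generalised gamma convolution, exact simulation, rejection sampling, marked point process
\end{abstract}

\section{Introduction}

L\'evy processes with jumps are standard models for heavy-tailed time series in finance, signal processing and tracking \cite{CT,GRK}. Forward simulation is only part of what these applications need. Filling in a path between observations, refining a grid near a barrier, stratifying on a terminal value and proposing particles in a filter all require the process conditioned on its endpoint, that is, its \emph{bridge}. The endpoint is then supplied by the data or by the user, and the improbable endpoints are often the important ones.

In this paper we treat the generalised inverse Gaussian (GIG) subordinator $V$ \cite{BH,EH}, for which $V(1)$ has density proportional to
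\[
x^{\lambda-1}\exp\left(-\tfrac12(\delta^2/x+\gamma^2x)\right),\qquad x>0 .
\]
Here $\lambda\in\mathbb R$ and $\delta,\gamma\geq0$, with $\delta>0$ if $\lambda\leq0$ and $\gamma>0$ if $\lambda\geq0$. We also treat the generalised hyperbolic (GH) process
\begin{equation}\label{eq:X}
X(t)=\beta V(t)+B(V(t)),
\end{equation}
where $\beta\in\mathbb R^d$ and $B$ is an independent standard Brownian motion in $\mathbb R^d$. A location term and a dispersion matrix may be added by an affine map. The hyperbolic and the asymmetric Student-t processes are special cases.

Godsill and K{\i}ndap \cite{GK} simulate the jumps of $V$ by thinning a marked point process, which avoids the Jaeger integral in the L\'evy density, and they name state and parameter inference as an intended application. Their method was extended to GH processes in \cite{KG}, and the error from truncating the series is analysed in \cite{TKG}. Exact methods for increments and first passage events of various subordinators are given in \cite{Chi,GLM}. None of this work conditions on an endpoint.

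Exact bridge samplers are familiar where the transition density is explicit, as for the gamma and variance gamma processes \cite{RW,AL} and the inverse Gaussian process. In other cases beta approximations \cite{GlK} and saddlepoint approximations \cite{KK} have been used, and a Markov chain on paths is outlined in \cite{CKR}. The closest result to ours is the rejection method of Figueroa-L\'opez and Tankov \cite[Proposition 4.2]{FT} for the midpoint of a bridge with unimodal transition density $p_t$. It requires sampling from and evaluating that density, and takes $2p_{t/2}(x/2)/p_t(x)$ trials on average for the endpoint $x$. This ratio is bounded for stable processes, but grows exponentially in $|x|$ for GH processes with exponential tails. To our knowledge no exact sampler with uniformly bounded cost has been given for general GIG or GH bridges, or for general tempered stable bridges.

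The principal contribution of this paper is such a sampler (Theorems \ref{thm:GIG} and \ref{thm:GH}). It applies to a wide class of subordinators and to the processes (\ref{eq:X}) built from them, and it uses only the Laplace exponent and its derivatives. The difficulty is that a bridge may reach its endpoint through many small jumps, through one large jump, or in either way with comparable probabilities, and a sampler of bounded cost must weigh these correctly everywhere. We resolve this by marking the jumps and conditioning on the smallest mark.

Several ingredients are borrowed. The marks are the gamma arrival times of Lee, Miscouridou and Caron \cite{LMC}, who used them for series representations. Letting one large summand absorb a constraint is an idea from rare event simulation \cite{AK}. Deciding an acceptance test through converging bounds, including bounds computed from a characteristic function, is the series method described by Devroye \cite{Dev}. Our bound on the acceptance rate is a two-sided density estimate, of the kind known for random walks \cite{Nag} and, under other hypotheses, for subordinators \cite{GLT,CK}.

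Section 2 introduces the class of processes, the marks and the basic sampling tools. Section 3 constructs the sampler for subordinator bridges and bounds its acceptance rate. Section 4 treats GH bridges, noisy observations and likelihoods. Section 5 discusses the limits of the results.

\section{Thorin measures, marked point processes and exact thinning}

\subsection{The class of processes}

Let $U$ be a non-zero measure on $[0,\infty)$ with $\int(1+u)^{-1}U(du)<\infty$, and put
\[
N(u)=U([0,u]),\qquad Q(y)=\frac1y\int e^{-uy}\,U(du).
\]
Let $V$ be the driftless subordinator with L\'evy density $e^{-\tau y}Q(y)$, where $\tau\geq 0$. The value $\tau=0$ is allowed when $Q$ is itself a L\'evy density. The laws of $V(t)$ are generalised gamma convolutions \cite{Bon}, and $U$ is the Thorin measure of $V(1)$ shifted by $\tau$. Our only assumption is the \emph{doubling condition}
\begin{equation}\label{eq:doubling}
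N(2u)\leq 2^DN(u),\qquad u>0,
\end{equation}
for some $D\geq0$. We write $a\lesssim b$ or $a=O(b)$ for a bound with a constant depending only on $D$, and $a\asymp b$ when $a\lesssim b\lesssim a$.

For $\operatorname{Re}z>0$ let $S_j(z)=\int(u+z)^{-j}U(du)$. Let $\varphi$ be a primitive of $S_1$ that is real on $(0,\infty)$, so that
\[
\varphi^{(j)}=(-1)^{j-1}(j-1)!\,S_j,\qquad \E e^{-zV(t)}=e^{-t(\varphi(\tau+z)-\varphi(\tau))}.
\]
Being self-decomposable, $V(t)$ has a density that is continuous on $(0,\infty)$ \cite[Section 28]{Sato}. We write it as $e^{t\varphi(\tau)-\tau x}f_t(x)$, so $f_t$ has Laplace transform $e^{-t\varphi(z)}$. By continuity, $f_t=f_s*f_{t-s}$ at every $x>0$. The law of $V(s)$ given $V(t)=x$ has density
\begin{equation}\label{eq:bridge}
f_s(y)f_{t-s}(x-y)/f_t(x),\qquad 0<y<x .
\end{equation}
Replacing $U$ by $tU$ does not change $D$. In all proofs we therefore take $t=1$ and write $f=f_1$.

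\paragraph{Cost.} Fix $k=\lceil D\rceil+4$. We count each of the following as one \emph{operation}: an arithmetic step, comparison or elementary function; a uniform variate; an evaluation of $\varphi$ or one of its first $k+1$ derivatives at a point with $\operatorname{Re}z>0$; and the solution of a scalar equation for a monotone function given by $O(1)$ such steps and evaluations. The last is the same idealisation as inverting the tail of a L\'evy measure in a shot noise series. Root-findings are never nested. No transition density or Jaeger integral is assumed to be available.

\begin{property}\label{prop:GIG}
The GIG subordinator belongs to this class, with $\tau=\gamma^2/2$ and $D=\max(1,-\lambda)$. For $\delta>0$,
\[
\varphi(z)=\tfrac\lambda2\log z-\log K_\lambda(\delta\sqrt{2z}),
\]
and for $\delta=0$, $\varphi(z)=\lambda\log z$.
\end{property}

\begin{proof}
If $\delta=0$ then $U$ is an atom of mass $\lambda$ at zero. Let $\delta>0$ and $\nu=|\lambda|$. The formula for $\varphi$ follows from the GIG density. The GIG L\'evy density \cite{EH,GK} corresponds to
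\[
N(u)=\max(\lambda,0)+\Lambda(\delta\sqrt{2u}),\qquad \Lambda(z)=\int_0^z\frac{2\,dy}{\pi^2y|H_\nu(y)|^2},
\]
where $H_\nu$ is the Hankel function of the first kind. The function $z|H_\nu(z)|^2$ tends to $2/\pi$, and is non-decreasing for $\nu\leq\frac12$ and non-increasing for $\nu\geq\frac12$ \cite[Sections 13.74--13.75]{Wat}. So for $\nu\leq\frac12$ the function $\Lambda$ is concave and $\Lambda(\sqrt2z)\leq\sqrt2\Lambda(z)$. For $\nu\geq\frac12$ the function $z^{2\nu}|H_\nu(z)|^2$ is non-decreasing \cite{Fre}, which gives $\Lambda(\sqrt2z)\leq2^\nu\Lambda(z)$. This proves (\ref{eq:doubling}) for $\lambda\leq 1$.

For $\lambda>1$ we use that $\pi\Lambda(z)-\pi/2$ is the phase of $H_\nu(z)$, which equals $z-(2\nu+1)\pi/4+o(1)$ at infinity \cite[Section 10.18]{DLMF}. As $\Lambda'\leq1/\pi$, the difference $\Lambda(z)-z/\pi$ decreases from $0$ to $(1-2\lambda)/4$. Hence $\lambda/2+\delta\sqrt{2u}/\pi\leq N(u)\leq\lambda+\delta\sqrt{2u}/\pi$, and $N(2u)\leq2N(u)$.
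\end{proof}

\begin{remark}\label{rem:examples}
In the GIG case the higher derivatives follow from $\varphi'$ through $\varphi''=(\varphi')^2-(\lambda+1)\varphi'/z-\delta^2/(2z)$. Stable and tempered stable subordinators have $N(u)\propto u^\alpha$ with $0<\alpha<1$, so $D=1$ serves for all of them. The corresponding processes (\ref{eq:X}) include the isotropic stable and normal tempered stable processes. Up to drift, the CGMY process with $0<Y<2$ also has the form (\ref{eq:X}) \cite{MY}. It has $\beta=(G-M)/2$, $\tau=GM/2$ and $N(u)\propto(\sqrt{A^2+2u}-A)^Y$ with $A=(G+M)/2$, so $D=2$ serves.
\end{remark}

Two functions will measure the activity of the process at jump sizes of order $1/\rho$:
\[
\kappa(\rho)=\rho^2S_2(\rho),\qquad n(\rho)=\rho^kS_k(\rho),\qquad\rho>0 .
\]
Both are non-decreasing and $n\leq\kappa$, while $\kappa(\rho)/\rho^2$ and $n(\rho)/\rho^k$ are decreasing. We use these facts without comment.

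\begin{lemma}\label{lem:basic}
For $\rho>0$ and real $\xi$ we have $n(\rho)\asymp N(\rho)$ and $|S_k(\rho+i\xi)|\lesssim S_k(\rho)(1+\xi^2/\rho^2)^{-2}$.
\end{lemma}

\begin{proof}
We have $2^{-k}N(\rho)\leq n(\rho)\leq N(\rho)+\sum_{j\geq0}2^{-jk}N(2^{j+1}\rho)\lesssim N(\rho)$. It follows that
\[
|S_k(\rho+i\xi)|\leq2^{k/2}S_k(\rho+|\xi|)\lesssim S_k(\rho)(1+|\xi|/\rho)^{D-k}.\qedhere
\]
\end{proof}

\subsection{Marking the jumps}

Give each jump of size $y$ an independent mark with the gamma law of shape $k$ and rate $y$. The mark exceeds $b$ with probability $T_b(y)=e^{-by}\sum_{j<k}(by)^j/j!$. Removing the jumps with marks below $b$ replaces $\varphi$ by a Taylor polynomial. Indeed, for $b\geq0$ and $\operatorname{Re}z>-b$ define
\[
P_b(z)=\sum_{j=0}^{k-1}\frac{(-b)^j}{j!}\varphi^{(j)}(z+b).
\]
Then $P_0=\varphi$, and differentiation gives
\begin{equation}\label{eq:P}
P_b'(z)=\int_0^\infty ye^{-zy}T_b(y)Q(y)\,dy,\qquad \frac{\partial}{\partial b}P_b(z)=b^{k-1}S_k(z+b).
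\end{equation}
For real $z$ with $\rho=z+b>0$ we introduce two independent random variables. The first, $R(s,b,z)$, is the sum of the points of a Poisson process with intensity $se^{-zy}T_b(y)Q(y)$. The second, $J(\rho)$, has density
\begin{equation}\label{eq:J}
\frac{y^ke^{-\rho y}Q(y)}{(k-1)!\,S_k(\rho)},\qquad y>0 ,
\end{equation}
and represents the jump with the smallest mark. Their Laplace transforms at $\zeta$ are $e^{-s(P_b(z+\zeta)-P_b(z))}$ and $S_k(\rho+\zeta)/S_k(\rho)$. Negative values of $z$ are allowed even when $V$ has no exponential moments.

The density (\ref{eq:J}) is a mixture of gamma densities with shape $k$ and rates at least $\rho$, so $\E J(\rho)^2\lesssim\rho^{-2}$. The $l$th cumulant of $R(s,b,z)$ is $s|P_b^{(l)}(z)|$, and $|P_b^{(l)}(z)|=\sum_{j<k}\frac{(l+j-1)!}{j!}b^jS_{l+j}(\rho)$. Therefore
\begin{equation}\label{eq:cum}
S_l(\rho)\leq|P_b^{(l)}(z)|\lesssim S_l(\rho)\qquad\text{for }l=1,2,3\text{ and }b\leq8\rho .
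\end{equation}
From $T_b(y)\geq e^{-by}$, and $\log(1+qa)\geq q\log(1+a)$ for $0\leq q\leq1$, we also obtain
\begin{equation}\label{eq:cf}
|\E e^{i\xi R(s,b,z)}|\leq\exp\left(-\frac s2\int\log\Big(1+\frac{\xi^2}{(u+\rho)^2}\Big)U(du)\right)\leq\left(1+\frac{\xi^2}{\rho^2}\right)^{-s\kappa(\rho)/2}.
\end{equation}

By Lemma \ref{lem:basic}, $J(\rho)$ has a bounded continuous density, and hence so does $R(s,b,z)+J(\rho)$. Call the latter $p_{s,b,z}$, and put
\begin{equation}\label{eq:GF}
G_b^s(y)=s\,b^{k-1}S_k(\rho)\,e^{zy-sP_b(z)}p_{s,b,z}(y),\qquad F_b^s(y)=\int_b^\infty G_a^s(y)\,da .
\end{equation}
The Laplace transform of $G_b^s$ is $-\partial_be^{-sP_b}$, so $G_b^s$ does not depend on $z$. By (\ref{eq:P}), $P_b(z)\to\infty$ as $b\to\infty$, so $F_b^s$ has Laplace transform $e^{-sP_b}$. Consequently
\begin{equation}\label{eq:Rdens}
e^{sP_b(z)-zy}F_b^s(y)\ \text{ is a density of }R(s,b,z),\qquad\text{and}\qquad F_0^s=f_s\ \text{ almost everywhere.}
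\end{equation}

\subsection{Sampling and thinning given the smallest mark}

Call $(b,z)$ \emph{admissible} if $b\geq0$, $\rho=z+b>0$ and $b\leq2\rho$.

\begin{lemma}\label{lem:coin}
Let $(b,z)$ be admissible, $s>0$ and $\sigma=\sqrt{1+s\kappa(\rho)}/\rho$. Let $W=R(s,b,z)+J(\rho)$, or let $W=R(s,b,z)$ with $s\kappa(\rho)\geq64$. There is $C_1=C_1(D)$ with the following properties.
\begin{enumerate}
\item[(i)] $W$ has a continuous density $p\leq C_1/\sigma$.
\item[(ii)] For any $y$ and any $K\geq C_1/\sigma$, an event of probability exactly $p(y)/K$ can be generated with $O(1)$ expected operations.
\item[(iii)] $W$ can be sampled exactly with $O(1)$ expected operations. So can $R(s,b,z)$, for every $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(\zeta)=\E e^{\zeta(W-\E W)}$, which is explicit in terms of $\varphi$, and let $|\theta|\leq3/(4\sigma)$. Tilting the law of $W$ by $e^{\theta y}$ replaces $z$ by $z-\theta$ and $\rho$ by $\rho'=\rho-\theta\in[\rho/4,2\rho]$. Then $b\leq8\rho'$ and $\kappa(\rho)/16\leq\kappa(\rho')\leq4\kappa(\rho)$. By (\ref{eq:cum}) the tilted variances are $O(\sigma^2)$, so $\chi(\theta)\lesssim1$.

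By Lemma \ref{lem:basic} and (\ref{eq:cf}), the tilted characteristic function is $O((1+\xi^2/\rho'^2)^{-l})$ for some $l\geq2$ with $l\gtrsim1+s\kappa(\rho)$. Since $(1+a)^l\geq(1+la/2)^2$, we get $|\chi(\theta+i\xi)|\lesssim(1+\sigma^2\xi^2)^{-2}$. Fourier inversion with $\theta=\pm3/(4\sigma)$ now gives
\[
p(y)\leq C_1\sigma^{-1}\exp\big(-3|y-\E W|/(4\sigma)\big),
\]
which proves (i).

Normalise so that $\sigma=1$ and $\E W=0$. We show how to generate an event of probability $e^{|y|/2}p(y)/C_1$; a further thinning then gives (ii). Suppose $y\geq0$, the other case being symmetric. The function $q(y)=e^{y/2}p(y)$ is bounded by $C_1e^{-|y|/4}$ on the whole line. Poisson summation with period $\Pi$ gives
\[
\sum_{l\in\mathbb Z}q(y+l\Pi)=\frac1\Pi\sum_{l\in\mathbb Z}\chi\big(\tfrac12+2\pi il/\Pi\big)e^{-2\pi ily/\Pi}.
\]
At stage $j=1,2,\dots$ take $\Pi=8j$. Approximate $q(y)$ by zero if $y>\Pi/2$, and otherwise by the terms on the right with $|l|\leq2^{j/3}\Pi$. The error is $O(2^{-j})$ and the cost is $O(j2^{j/3})$. Compare $q(y)$ with a uniform variate on $[0,C_1]$, stopping at the first stage at which the error bound decides the comparison. Stage $j$ is reached with probability $O(2^{-j})$, so the expected cost is $O(1)$.

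To sample $W$, propose from the density $\frac14e^{-|y|/2}$ and accept on this event. The acceptance rate is $1/(4C_1)$. Finally, by (\ref{eq:GF}) and (\ref{eq:Rdens}), $R(s,b,z)$ has the law of $R(s,a,z)+J(z+a)$, where $a>b$ is found by setting $s(P_a(z)-P_b(z))$ equal to a standard exponential variate. The pair $(a,z)$ is admissible, which completes (iii).
\end{proof}

\begin{lemma}\label{lem:local}
There is $m_0=m_0(D)\geq512$ such that, if $(b,z)$ is admissible and $\kappa(\rho)\geq m_0$, then the density of $R(1,b,z)$ is at least $1/(5\varsigma)$ within one standard deviation $\varsigma$ of its mean.
\end{lemma}

\begin{proof}
By (\ref{eq:cum}), $\varsigma^2\asymp\kappa(\rho)/\rho^2$, and the third moment of the L\'evy measure is $O(\kappa(\rho)/\rho^3)$. So the characteristic function of the standardised variable is $\exp(-\xi^2/2+O(|\xi|^3\kappa(\rho)^{-1/2}))$. By (\ref{eq:cf}) it is also $O((1+\xi^2)^{-2})$. Hence the standardised density converges uniformly to the normal density as $\kappa(\rho)\to\infty$, at a rate depending only on $D$. The normal density exceeds $0.24$ on $[-1,1]$.
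\end{proof}

\section{Simulation from the generalised inverse Gaussian bridge}

\begin{theorem}\label{thm:GIG}
Let $V$ satisfy (\ref{eq:doubling}). For all $0<s<t$ and all $x>0$, the law of $V(s)$ given $V(t)=x$ can be sampled exactly, with an expected number of operations bounded by a constant that depends only on $D$. For the GIG process the constant depends only on $\lambda$, and it is absolute for $\lambda\geq-1$.
\end{theorem}

The proof occupies this section. We take $t=1$ and put $s_1=s$, $s_2=1-s$.

\subsection{The dominating function}

Let $m\geq m_0$ be a large constant depending only on $D$. It is fixed in Step 3 of the proof of Theorem \ref{thm:rate}, by a requirement that involves none of the constants chosen after it. Define $\eta>0$, $\cE$ and $\eta_0$ by
\begin{equation}\label{eq:eta}
x=\varphi'(\eta)+1/\eta,\qquad\cE=\eta x-\varphi(\eta),\qquad\eta_0=\inf\{\rho>0:\kappa(\rho)\geq m\}\in[0,\infty].
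\end{equation}
The first equation has a unique solution because its right side decreases from $\infty$ to $0$. If $\eta<\eta_0$, put
\[
\mu=\varphi'(\eta_0),\qquad w=\eta_0(x-\mu),
\]
with $\mu=0$ when $\eta_0=\infty$. Since $x-\mu=1/\eta+\int_\eta^{\eta_0}\kappa(\rho)\rho^{-2}d\rho$, we have $w>1$ and
\begin{equation}\label{eq:dist}
1/\eta\leq x-\mu\leq(m+1)/\eta .
\end{equation}
A cut-off $b_*$ for the marks and a tilt $z_*$ are chosen according to the regime of the endpoint. The constant $\eps\in(0,\frac12]$ is specified in Lemma \ref{lem:env}.
\begin{center}
\begin{tabular}{llll}
\hline
Regime & Condition & $b_*$ & $z_*$\\
\hline
I (centre and lower tail) & $\eta\geq\eta_0$ & $0$ & $\eta$\\
II (moderate upper tail) & $\eta<\eta_0<\infty$ and $w^{3k+3}n(\eta_0)\leq1$ & $w\eta_0$ & $\eta_0(1-w/m)$\\
III (one large jump) & all other cases & $\eta_0$ & $\eta-\eps\eta_0$\\
\hline
\end{tabular}
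\end{center}

If $b_*<\infty$, then $(b_*,z_*)$ is admissible and $\kappa(z_*+b_*)\geq m/4$. So Lemma \ref{lem:coin} applies to $W=R(\max(s_1,s_2),b_*,z_*)$. Let $p_*$ be its density and $\sigma_*$ the corresponding scale, so that $\sigma_*^2\asymp S_2(z_*+b_*)$. Put
\[
M_0=C_1\sigma_*^{-1}e^{z_*x-P_{b_*}(z_*)} .
\]
This will dominate the contribution of paths with no mark below $b_*$. If $b_*=\infty$ we put $M_0=0$, and $z_*$ is not needed.

For a smallest mark $b\leq b_*$ we use the admissible tilt $z_b=\eta-\eps b$. Put $\rho_b=z_b+b$ and
\[
\omega(b)=C_1\rho_b\,b^{k-1}S_k(\rho_b)\,e^{z_bx-P_b(z_b)} .
\]

\begin{lemma}\label{lem:env}
There are $\eps$ and $C_2$, depending only on $D$, such that in regimes II and III, for finite $b\in(0,b_*]$,
\begin{equation}\label{eq:key}
z_bx-P_b(z_b)\leq\cE-\frac{\eps b}{2\eta}+O(1),\qquad\omega(b)\leq\bar\omega(b):=C_2\,n(\eta)\,e^{\cE-\eps b/(4\eta)} .
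\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:P}), $P_b(\eta)\geq\varphi(\eta)$ and $P_b'(\eta)\leq\varphi'(\eta)=x-1/\eta$. On $[z_b,\eta]$, (\ref{eq:cum}) gives $|P_b''|\lesssim S_2(b/2)\leq4\kappa(b)/b^2$. Taylor's formula at $\eta$ therefore yields
\[
z_bx-P_b(z_b)\leq\cE-\eps b/\eta+C\eps^2\kappa(b),
\]
with $C$ independent of $\eps$. If $b\leq\eta_0$ then $\kappa(b)\leq m$. Otherwise $\eta_0<b\leq w\eta_0$, and by (\ref{eq:dist})
\[
\kappa(b)\leq mb^2/\eta_0^2\leq mb(x-\mu)\leq m(m+1)b/\eta .
\]
Choosing $\eps\leq\frac12$ with $C\eps m(m+1)\leq\frac12$ proves the first bound. The second follows because $\rho_bb^{k-1}S_k(\rho_b)\leq(1+b/\eta)^kn(\eta)$.
\end{proof}

Let $M_1=\int_0^\infty\bar\omega(b)\,db=4C_2\eta\,n(\eta)e^{\cE}/\eps$ in regimes II and III, and $M_1=0$ in regime I. Put $M=M_0+M_1$.

\subsection{The sampling procedure}

One trial is given in Algorithm \ref{alg:bridge}, and trials are repeated until one is accepted. For $i\in\{1,2\}$, $i'$ denotes the other index. The draws of $R$ and the tests involving a density are made by Lemma \ref{lem:coin}, which applies in Step 2(c) because $\rho_b\geq1/\sigma$. A trial therefore takes $O(1)$ expected operations.

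\begin{algorithm}[ht]
\caption{One trial for $V(s)$ given $V(1)=x$}\label{alg:bridge}
\begin{enumerate}
\item With probability $M_0/M$, take $i$ with $s_i=\max(s_1,s_2)$. Draw $y_{i'}\sim R(s_{i'},b_*,z_*)$, set $y_i=x-y_{i'}$, and accept with probability $\sigma_*p_*(y_i)/C_1$.
\item With the remaining probability $M_1/M$:
\begin{enumerate}
\item Draw $b$ from the exponential law with mean $4\eta/\eps$. Reject if $b\geq b_*$. Otherwise reject with probability $1-\omega(b)/\bar\omega(b)$.
\item Choose $i$ with probability $s_i$. Draw $y_{i'}\sim R(s_{i'},b,z_b)$ and set $y_i=x-y_{i'}$.
\item Accept with probability $p_{s_i,b,z_b}(y_i)/(C_1\rho_b)$.
\end{enumerate}
\item On acceptance, return $y_1$.
\end{enumerate}
\end{algorithm}

To see that the output is exact, write $F_0^{s_1}(y_1)F_0^{s_2}(y_2)$ as a double integral using (\ref{eq:GF}). Splitting it according to the smaller of the two integration variables gives, for all $y_1,y_2$,
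\begin{equation}\label{eq:split}
F_0^{s_1}(y_1)F_0^{s_2}(y_2)=F_{b_*}^{s_1}(y_1)F_{b_*}^{s_2}(y_2)+\sum_{i=1}^2\int_0^{b_*}G_b^{s_i}(y_i)F_b^{s_{i'}}(y_{i'})\,db .
\end{equation}
Put $y_2=x-y_1$. By (\ref{eq:Rdens}) and (\ref{eq:GF}), the sub-probability density of $(b,i,y_1)$ on acceptance in Step 2 is
\[
\frac{\omega(b)}M\;s_i\;e^{s_{i'}P_b(z_b)-z_by_{i'}}F_b^{s_{i'}}(y_{i'})\;\frac{p_{s_i,b,z_b}(y_i)}{C_1\rho_b}=\frac1MG_b^{s_i}(y_i)F_b^{s_{i'}}(y_{i'}).
\]
In the same way, for almost every $y_1$, Step 1 contributes the first term on the right of (\ref{eq:split}) divided by $M$. So, for every $x>0$, a trial returns $y$ with sub-probability density
\begin{equation}\label{eq:trial}
f_{s_1}(y)f_{s_2}(x-y)/M .
\end{equation}
An accepted value thus has the density (\ref{eq:bridge}), and the acceptance rate is $f(x)/M$.

\subsection{Acceptance rate}

Define
\[
A_0=\frac{\eta\,e^{\cE}}{\sqrt{\kappa(\eta)}},\qquad A_1=\eta_0\exp\Big(\eta_0x-\varphi(\eta_0)-\frac{w^2}{2m}\Big),\qquad A_2=\eta\,n(\eta)\,e^{\cE}.
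\]
These are a saddlepoint term, a Gaussian term and a term for one large jump.

\begin{theorem}\label{thm:rate}
For every $x>0$,
\[
f(x)\asymp M\asymp\begin{cases}A_0&\text{in regime I},\\A_1+A_2&\text{in regime II},\\A_2&\text{in regime III}.\end{cases}
\]
\end{theorem}

\begin{proof}
By (\ref{eq:trial}), $f(x)\leq M$. The lower bounds come from
\begin{equation}\label{eq:lower}
f(x)\geq\int_0^\eta G_b^1(x)\,db,\qquad f(x)\geq e^{zx-P_b(z)}p(x),
\end{equation}
where in the second inequality $p$ is a continuous density of $R(1,b,z)$. Both hold almost everywhere by (\ref{eq:Rdens}). They hold everywhere because $f$ is continuous and, for fixed $\eta$, $b$ and $z$, the right sides are lower semicontinuous in $x$.

\emph{Step 1: regime I.} The variable $R(1,0,\eta)$ has mean $x-1/\eta$ and standard deviation $\sqrt{\kappa(\eta)}/\eta$. Lemma \ref{lem:local} and (\ref{eq:lower}) give $f(x)\gtrsim A_0\asymp M_0=M$.

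\emph{Step 2: $f(x)\gtrsim A_2\asymp M_1$ in regimes II and III.} Here $n(\eta)\leq\kappa(\eta)<m$. For $0<b\leq\eta$, (\ref{eq:P}) gives
\[
0\leq P_b(\eta)-\varphi(\eta)\leq m,\qquad0\leq\varphi'(\eta)-P_b'(\eta)\leq m/\eta,\qquad|P_b''(\eta)|\leq m/\eta^2 .
\]
So $\eta(x-R(1,b,\eta))$ has mean in $[1,m+1]$ and variance at most $m$. By Cantelli's inequality it exceeds $\frac12$ with probability at least $1/(4m+1)$. By Chebyshev's inequality there is $C=C(m)$ such that it lies in $[\frac12,C]$ with at least half that probability.

Since $yQ(y)\geq e^{-\rho y}N(\rho)$, Lemma \ref{lem:basic} shows that the density (\ref{eq:J}) of $J(\eta+b)$ is $\gtrsim\eta$ on $[1/(2\eta),C/\eta]$. Hence $p_{1,b,\eta}(x)\gtrsim\eta$. Using (\ref{eq:GF}) with $z=\eta$ in (\ref{eq:lower}),
\[
f(x)\gtrsim\eta\,e^{\cE}\int_0^\eta b^{k-1}S_k(\eta+b)\,db\gtrsim A_2 .
\]

\emph{Step 3: $f(x)\gtrsim M_0\asymp A_1$ in regime II.} Rescale space so that $\eta_0=1$. Then $b_*=w$, $z_*=1-w/m$, $\varphi'(1)=x-w$, $\varphi''(1)=-m$ and $S_k(1)=n(1)\leq w^{-3k-3}$. Up to and including (\ref{eq:taylor}), the implied constants do not depend on $m$.

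By (\ref{eq:P}), the difference $P_w-\varphi$ and its first two derivatives at $z=1$ are $O(w^kS_k(1))=O(w^{-3})$. For $z\in[z_*,1]$ the pair $(w,z)$ is admissible and $z+w\geq1$, so
\[
|P_w'''(z)|\lesssim S_3(1)\leq N(w^3)+w^{-3}S_2(1)\lesssim w^{3k}n(1)+mw^{-3}\leq2mw^{-3}.
\]
Taylor's formula at $z=1$, with step $w/m$, now gives
\begin{equation}\label{eq:taylor}
P_w'(z_*)=x+O(1),\quad-P_w''(z_*)=m+O(1),\quad z_*x-P_w(z_*)=x-\varphi(1)-\frac{w^2}{2m}+O(1).
\end{equation}
The first two quantities are the mean and variance of $R(1,b_*,z_*)$. We fix $m\geq m_0$ so large that this variance lies in $[m/2,2m]$ and this mean is within $\sqrt{m/2}$ of $x$. Then $\sigma_*\asymp1$ by (\ref{eq:cum}), so $M_0\asymp A_1$. Since $\kappa(z_*+b_*)\geq m$, Lemma \ref{lem:local} and (\ref{eq:lower}) give $f(x)\gtrsim A_1$.

\emph{Step 4: $M_0\lesssim A_2$ in regime III.} We may assume $\eta_0<\infty$. Put $q=\eta_0/\eta>1$, so $q\asymp w$ by (\ref{eq:dist}). Since $1/\sigma_*\leq z_*+b_*\leq2\eta_0$, (\ref{eq:key}) gives $M_0\lesssim\eta_0e^{\cE-\eps q/2}$. Also
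\[
n(\eta)\geq q^{-k}n(\eta_0)>q^{-k}w^{-3k-3}\gtrsim q^{-4k-3}.
\]
Hence $M_0/A_2\lesssim q^{4k+4}e^{-\eps q/2}\lesssim1$.
\end{proof}

The expected number of trials is therefore $O(1)$. Wald's identity and Property \ref{prop:GIG} complete the proof of Theorem \ref{thm:GIG}.

\begin{corollary}\label{cor:path}
The bridge of $V$ can be sampled exactly at $j$ times with $O(j)$ expected operations. In particular, $j$ independent GIG variables with a common law can be sampled conditionally on their sum with $O(j)$ expected operations, whatever the value of the sum.
\end{corollary}

\begin{proof}
Given the values already drawn, the path between two neighbouring times is again a bridge. The bound of Theorem \ref{thm:GIG} is uniform over its length and endpoint.
\end{proof}

\section{Simulation from the generalised hyperbolic bridge}

Let $X$ be given by (\ref{eq:X}). Suppose that we observe
\[
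Z=X(t)+\sqrt\vartheta\,\mathcal N,\qquad\vartheta\geq0,
\]
where $\mathcal N$ is an independent standard normal vector. The case $\vartheta=0$ is the bridge. We exclude the single case in which $U$ is finite, $\vartheta=0$ and $Z=0$, where the density of $Z$ may be infinite. Within the GH family this concerns only the variance gamma process.

\begin{theorem}\label{thm:GH}
Let $V$ satisfy (\ref{eq:doubling}). For all $d$, $\beta$, $\vartheta$, all $0<s<t$ and every observed value of $Z$, the conditional law of $(V(s),V(t),X(s),X(t))$ can be sampled exactly. The expected number of operations is bounded by a constant depending only on $D$, plus $O(d)$ for vector arithmetic and Gaussian draws.
\end{theorem}

Take $t=1$ and put $v=V(1)+\vartheta$. Given $v$, the vector $Z+\vartheta\beta$ is normal with mean $\beta v$ and covariance $vI_d$. So the conditional density of $v$ given $Z$ is proportional to $f(v-\vartheta)g(v)$, where
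\[
g(v)=v^{-a}e^{-r/v-hv},\qquad a=\frac d2,\quad r=\frac{|Z+\vartheta\beta|^2}2,\quad h=\tau+\frac{|\beta|^2}2 .
\]
The integral $I=\int f(v-\vartheta)g(v)\,dv$ is finite. This is clear if $r>0$ or $\vartheta>0$. Otherwise $U$ is infinite, so $e^{-\varphi(z)}$ decays faster than any power and $V(1)$ has all negative moments.

Call a non-negative function \emph{covered} if $O(1)$ operations suffice to construct a dominating function with a known integral $\lesssim I$, to evaluate it, and to sample from it. We shall prove that $Mg$ is covered, where $M$ is evaluated at $x=v-\vartheta$.

This implies the theorem. Let $\bar g\geq Mg$ be the dominating function and $\bar I$ its integral. Draw $v$ from $\bar g/\bar I$, keep it with probability $Mg/\bar g$, and then run a single trial of Algorithm \ref{alg:bridge}. By (\ref{eq:trial}), the pair $(y,v)$ is accepted with sub-probability density $f_{s_1}(y)f_{s_2}(v-\vartheta-y)g(v)/\bar I$. This is proportional to the required law, and the acceptance rate is $I/\bar I\gtrsim1$. Finally, $X(s)$ and $X(1)$ are the values at times $y$ and $v-\vartheta$ of a Brownian bridge from $0$ to $Z+\vartheta\beta$ on $[0,v]$.

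By Theorem \ref{thm:rate}, it suffices to split $A_0g$, $A_1g$ and $A_2g$, each restricted to the regimes in which it occurs, into a bounded number of covered pieces. Each of the three has integral $\lesssim I$. From now on we replace $\varphi(z)$ by $\varphi(z)+\vartheta z$ and $x$ by $v$. This adds $\vartheta$ to $\mu$ and leaves $\eta$, $\cE$, $\kappa$, $n$, $w$ and the $A_j$ unchanged. Regime I is then $\vartheta<v\leq v_0$, where $v_0=\mu+1/\eta_0$, with $v_0=\infty$ if $\eta_0=0$.

\subsection{The log-concave pieces}

Put $\ell=\log v$. We use a standard envelope for log-concave densities \cite{Dev}. Let $\Omega$ be concave on an interval, with $e^\Omega$ integrable and with maximum $\Omega_*$ at $\ell_*$. Let $[\ell_-,\ell_+]$ be the set where $\Omega\geq\Omega_*-1$. Then $e^\Omega$ is dominated by $e^{\Omega_*}$ on that set and by $\exp(\Omega_*-(\ell-\ell_*)/(\ell_\pm-\ell_*))$ beyond it. This envelope has integral at most
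\begin{equation}\label{eq:lc}
2e^{\Omega_*}(\ell_+-\ell_-)\leq2e\int e^\Omega\,d\ell .
\end{equation}
Finding $\ell_*$ and $\ell_\pm$ takes three root-findings, which below are for explicit functions of $v$ or of $\eta$.

The function $\log g$ is concave in $\ell$, since its slope
\[
\Gamma(v)=r/v-a-hv
\]
is non-increasing. In regime II we have $\eta_0v\geq\eta_0\mu\geq\kappa(\eta_0)=m$, and so
\[
\frac{d^2}{d\ell^2}\log A_1\leq\eta_0v\,(1-\eta_0v/m)\leq0 .
\]
Regime II is a bounded interval, possibly empty. Hence $A_1g$ is covered by (\ref{eq:lc}).

For the other terms put
\[
\psi=\eta v=1+\vartheta\eta+\int q\,U(du),\qquad q=\frac\eta{u+\eta}.
\]
With a dot denoting $d/d\log\eta$, (\ref{eq:eta}) gives
\begin{equation}\label{eq:dots}
\dot\ell=-\frac{1+\kappa}\psi,\qquad\dot\cE=-\kappa,\qquad\dot\psi=\psi-1-\kappa=\vartheta\eta+\int q(1-q)\,U(du)\geq0 .
\end{equation}
From here on let $\Omega=\cE-\log\psi+\log g$. Then
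\begin{equation}\label{eq:Omega}
d\Omega/d\ell=\psi-1+\Gamma(v).
\end{equation}
Thus $\Omega$ is concave in $\ell$, with $|d^2\Omega/d\ell^2|\geq|d\psi/d\ell|$.

In regime I we have $A_0g\,dv\asymp p_0e^\Omega d\ell$, where $p_0=\psi^2/\sqrt{1+\kappa}$. The function $\Omega$ tends to $-\infty$ at any open end of this regime. Indeed, as $v\downarrow\vartheta>0$ we have $\cE-\log\psi\to-\infty$. As $v\downarrow\vartheta=0$ the slope (\ref{eq:Omega}) tends to $+\infty$, since $r>0$ or $U$ is infinite. If $v_0=\infty$ then $U$ has an atom at zero, so $h>0$ and the slope tends to $-\infty$ as $v\to\infty$. Hence $\Omega$ has a maximum $\Omega_*$ over the regime, at a point $\ell_*$.

We show that the decay of $e^\Omega$ controls the variation of $p_0$. Let $\alpha=\dot\psi/\psi\in[0,1]$. Since
\[
0\leq\dot\kappa=2\int q^2(1-q)\,U(du)\leq2\min(1+\kappa,\ \psi-1-\kappa)\leq4\alpha(1+\kappa),
\]
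we have $|\dot p_0|\leq2\alpha p_0$. Fix $\ell$, and let $L\geq0$ be the integral of $\alpha$ with respect to $\log\eta$ between $\ell_*$ and $\ell$. Taylor's formula gives
\[
\Omega_*-\Omega(\ell)\geq\int|\ell-\ell'|\,|d\psi(\ell')|,
\]
the integral being taken between $\ell_*$ and $\ell$. If the values of $\log\eta$ at $\ell$ and $\ell'$ differ by at least $1$, then (\ref{eq:dots}), $\kappa\geq m$ and $\alpha\leq1$ give $|\ell-\ell'|\geq m/(e\psi(\ell'))$. Therefore $\Omega_*-\Omega(\ell)\geq m(L-1)/e$, and
\[
\big|\log p_0(\ell)-\log p_0(\ell_*)\big|\leq2L\leq2+\tfrac12(\Omega_*-\Omega(\ell)).
\]
So $p_0e^\Omega\lesssim p_0(\ell_*)e^{(\Omega_*+\Omega)/2}$ throughout regime I, while $p_0e^\Omega\gtrsim p_0(\ell_*)e^{\Omega_*}$ wherever $\Omega\geq\Omega_*-2$. Applying (\ref{eq:lc}) to $(\Omega_*+\Omega)/2$ shows that $A_0g$ is covered.

\subsection{The large jump term}

It remains to cover $A_2g$ on $v>v_0$, where $\kappa<m$. We use two facts. First, $|\dot A_2|\leq(1+k+m)A_2$. By (\ref{eq:dist}) and $\mu\leq v_0$, there is then $C=C(D)$ such that
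\begin{equation}\label{eq:poly}
\max\left(\frac{A_2(v)}{A_2(v')},\frac{A_2(v')}{A_2(v)}\right)\lesssim\left(\frac{v'-v_0}{v-v_0}\right)^{C},\qquad v_0<v<v'.
\end{equation}
Second, $P_\eta(0)=1-\cE-\sum_{j=2}^{k-1}\eta^jS_j(\eta)/j=-\cE+O(1)$. The derivative of $P_\eta(0)$ in $\eta$ is $n(\eta)/\eta$, and $|dv|=(1+\kappa)\eta^{-2}d\eta$. Hence
\begin{equation}\label{eq:inv}
A_2\,|dv|\asymp\big|d\,e^{-P_\eta(0)}\big| .
\end{equation}
So $A_2g$ is covered, by inversion, on any interval on which $g$ varies by a factor of at most $e$.

Let $\hat v$ maximise $g$ on $[v_0,\infty)$. We have $\hat v>0$, because $v_0=0$ forces $r>0$; in that case $g(0)=0$.

\emph{To the left of the mode.} Suppose that $\hat v>v_0$. Then $\Gamma(\hat v)=0$, so $r/\hat v=a+h\hat v\geq\frac12$ and $h\leq r/\hat v^2$. For $v\leq\hat v$ it follows that
\[
\Gamma(v)=r(1/v-1/\hat v)+h(\hat v-v)\asymp r(1/v-1/\hat v).
\]
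Put $\bar v=(v_0+\hat v)/2$, $\bar\Delta=\bar v-v_0$ and $r'=r(\hat v-v_0)/\hat v\geq\bar\Delta$. Then
\begin{equation}\label{eq:slope}
(\log g)'(v)\asymp r'/v^2,\qquad v_0<v\leq\bar v .
\end{equation}
On $[\bar v,\hat v]$ we have $A_2\asymp A_2(\bar v)$ by (\ref{eq:poly}), so this piece is covered by (\ref{eq:lc}). As $g$ increases there, we also obtain $A_2(\bar v)g(\bar v)\bar\Delta\lesssim I$. Let $v_-$ be the largest $v\in[v_0,\bar v]$ with $g(v)\leq e\,g(v_0)$. The piece $(v_0,v_-]$ is covered by (\ref{eq:inv}).

Now let $v\in(v_-,\bar v)$, $\Delta=v-v_0$ and $\varrho=\bar\Delta/\Delta$. From $g(v)>e\,g(v_0)$ and (\ref{eq:slope}) we get $r'\gtrsim vv_0/\Delta$. Also $r'\geq\Delta$ and $v^2/\Delta\leq2vv_0/\Delta+\Delta$, so $r'\gtrsim v^2/\Delta$. Combined with $r'\geq\bar\Delta$, this gives $r'\gtrsim v\sqrt\varrho$. If $\varrho\geq2$, then by (\ref{eq:slope})
\[
\log\frac{g(\bar v)}{g(v)}\gtrsim\frac{r'\bar\Delta}{v(v+\bar\Delta)}\gtrsim\min\Big(\frac{r'\bar\Delta}{v^2},\frac{r'}v\Big)\gtrsim\sqrt\varrho .
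\]
This outweighs the factor $\varrho^C$ in (\ref{eq:poly}), so $A_2(v)g(v)\lesssim A_2(\bar v)g(\bar v)$. The same bound is immediate for $\varrho<2$. Since $A_2(\bar v)g(\bar v)\bar\Delta\lesssim I$, a constant function covers the piece $(v_-,\bar v)$.

\emph{To the right of the mode.} Let $v_+>\hat v$ solve $g(v_+)=g(\hat v)/e$. The piece $[\hat v,v_+]$ is covered by (\ref{eq:inv}). Write $\eta_+$ and $\psi_+$ for the values at $v_+$. There is $c=c(D)\in(0,1]$ such that
\begin{equation}\label{eq:Gamma}
\Gamma(v)\leq\Gamma(v_+)\leq-c\,\psi_+,\qquad v\geq v_+ .
\end{equation}
Indeed, $\psi_+\lesssim v_+/(v_+-\hat v)$ by (\ref{eq:dist}). If $v_+\leq2\hat v$, concavity gives $-\Gamma(v_+)\geq1/\log(v_+/\hat v)\geq\hat v/(v_+-\hat v)\gtrsim\psi_+$. If $v_+>2\hat v$, then $\psi_+\lesssim1$, and $\Gamma(\hat v)\leq0$ implies $\Gamma(v_+)\leq-a/2\leq-\frac14$.

We have $A_2g\,dv=p_2e^\Omega d\ell$, where $p_2=\psi^2n(\eta)$ is non-increasing in $v$. Thus $p_2(v_+)e^\Omega$ is a log-concave dominating function on $[v_+,\infty)$. By (\ref{eq:lc}), it is enough to prove that, over this range,
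\begin{equation}\label{eq:last}
p_2(v_+)\int e^\Omega d\ell\lesssim\int p_2\,e^\Omega d\ell .
\end{equation}
Let $v_1\in[v_+,\infty]$ be the first point at which $\psi-1\leq c\psi_+/2$. We claim that $p_2\gtrsim p_2(v_+)$ on $[v_+,v_1)$. There $\psi\gtrsim\psi_+$, so only $n$ needs attention. Let $K=8/c$. If $\eta\geq\eta_+/K^2$, then $n(\eta)\geq K^{-2k}n(\eta_+)$. Otherwise, for $u>K\eta$,
\[
\frac\eta{u+\eta}\leq\Big(\frac\eta{\eta_+}+\frac\eta u\Big)\frac{\eta_+}{u+\eta_+}\leq\frac2K\,\frac{\eta_+}{u+\eta_+}.
\]
It follows that $c\psi_+/2<\psi-1\leq N(K\eta)+2\psi_+/K$, so $N(K\eta)\geq c/4$. By (\ref{eq:doubling}) and Lemma \ref{lem:basic}, $n(\eta)\gtrsim1\gtrsim n(\eta_+)$. This proves the claim, and with it (\ref{eq:last}) when $v_1=\infty$.

Let $v_1<\infty$ and $\ell_1=\log v_1$. By (\ref{eq:dots}), $|d\log p_2/d\ell|\leq(k+2)\psi_+$, so the claim extends up to $\ell_1+1/\psi_+$. Beyond $\ell_1$, (\ref{eq:Omega}) and (\ref{eq:Gamma}) give $d\Omega/d\ell\leq-c\psi_+/2$. Summing a geometric series,
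\[
\int_{\ell_1}^\infty e^\Omega d\ell\lesssim\int_{\ell_1}^{\ell_1+1/\psi_+}e^\Omega d\ell .
\]
This proves (\ref{eq:last}). The dimension entered only through $a\geq\frac12$, so no constant depends on it. The proof of Theorem \ref{thm:GH} is complete.

\subsection{Paths and likelihoods}

\begin{corollary}\label{cor:lik}
Under the assumptions of Theorem \ref{thm:GH}:
\begin{enumerate}
\item[(i)] The pair $(V,X)$ given $Z$ can be sampled exactly at $j$ times with $O(jd)$ expected operations.
\item[(ii)] Let $p$ be the density of $V(t)$, or of $Z$, at a given point. There is an unbiased estimator $\hat p$ of $p$ with $0\leq\hat p\leq Cp$, where $C$ depends only on $D$. It takes $O(1)$ expected operations for $V(t)$ and $O(d)$ for $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), draw $V(t)$ by Theorem \ref{thm:GH}, apply Corollary \ref{cor:path}, and sample the Brownian bridge. For (ii), take $t=1$, run one trial, and multiply the indicator of acceptance by a known number. For $V(1)$ this number is $e^{\varphi(\tau)-\tau x}M$. For $Z$ it is $(2\pi)^{-d/2}e^{\beta\cdot(Z+\vartheta\beta)+\tau\vartheta+\varphi(\tau)}\bar I$, with the original $\varphi$. In each case the number equals $p$ divided by the acceptance rate, which is bounded below.
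\end{proof}

\begin{remark}
Suppose that a GIG or GH process is observed at $j$ arbitrary times. Average $l$ copies of $\hat p$ for each increment and multiply the results. This estimates the likelihood without bias, with relative variance at most $(1+C/l)^j-1$ whatever the data. Pseudo-marginal methods \cite{AR} then target the exact parameter posterior. For a GH process observed in Gaussian noise, Theorem \ref{thm:GH} samples the optimal proposal of a particle filter, and its cost stays bounded at outliers.
\end{remark}

\section{Discussion}

This paper has shown that GIG and GH processes can be conditioned on their endpoints exactly, at an expected cost that does not grow as the endpoint becomes improbable or as the time step becomes short or long. The Jaeger integral enters only through the doubling condition. The same procedures therefore serve, with absolute constants, for all the processes of Remark \ref{rem:examples}.

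The results have three limitations. First, the bounds count real-number operations, with Bessel evaluations and scalar root-findings at unit cost; they are not bounds on bit complexity. Second, the constants in the algorithms can be extracted from the proofs, but we have not evaluated or optimised them, and we report no numerical experiments. Third, the bound is not uniform as $\lambda\to-\infty$, the range in which the series of \cite{GK} also converge slowly.

A natural next problem is to condition a GH-driven linear stochastic differential equation \cite{GRK,TKG} on a vector observation. Several large jumps may then be needed to explain the data, so that several of the smallest marks would have to be sampled together.

\begin{thebibliography}{99}
\small
\bibitem{CT} R. Cont and P. Tankov, \emph{Financial Modelling with Jump Processes}. Chapman \& Hall/CRC, 2004.
\bibitem{GRK} S. Godsill, M. Riabiz and I. Kontoyiannis, ``The L\'evy state space model,'' arXiv:1912.12524.
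\bibitem{BH} O. Barndorff-Nielsen and C. Halgreen, ``Infinite divisibility of the hyperbolic and generalized inverse Gaussian distributions,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 38, pp. 309--311, 1977.
\bibitem{EH} E. Eberlein and E. A. v. Hammerstein, ``Generalized hyperbolic and inverse Gaussian distributions: limiting cases and approximation of processes,'' in \emph{Seminar on Stochastic Analysis, Random Fields and Applications IV}. Birkh\"auser, 2004.
\bibitem{GK} S. Godsill and Y. K{\i}ndap, ``Point process simulation of generalised inverse Gaussian processes and estimation of the Jaeger integral,'' arXiv:2105.09429.
\bibitem{KG} Y. K{\i}ndap and S. Godsill, ``Point process simulation of generalised hyperbolic L\'evy processes,'' \emph{Stat. Comput.}, vol. 34, art. 33, 2024.
\bibitem{TKG} M. Tapia Costa, I. Kontoyiannis and S. Godsill, ``Generalised shot noise representations of stochastic systems driven by non-Gaussian L\'evy processes,'' arXiv:2305.05931.
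\bibitem{Chi} Z. Chi, ``On exact sampling of nonnegative infinitely divisible random variables,'' \emph{Adv. Appl. Probab.}, vol. 44, pp. 842--873, 2012.
\bibitem{GLM} J. I. Gonz\'alez C\'azares, F. Lin and A. Mijatovi\'c, ``Fast exact simulation of the first-passage event of a subordinator,'' arXiv:2306.06927.
\bibitem{RW} C. Ribeiro and N. Webber, ``Valuing path-dependent options in the variance-gamma model by Monte Carlo with a gamma bridge,'' \emph{J. Comput. Finance}, vol. 7, 2004.
\bibitem{AL} A. N. Avramidis and P. L'Ecuyer, ``Efficient Monte Carlo and quasi-Monte Carlo option pricing under the variance gamma model,'' \emph{Management Sci.}, vol. 52, 2006.
\bibitem{GlK} P. Glasserman and K.-K. Kim, ``Beta approximations for bridge sampling,'' in \emph{Proc. Winter Simulation Conference}, 2008.
\bibitem{KK} K.-K. Kim and S. Kim, ``Simulation of tempered stable L\'evy bridges and its applications,'' \emph{Oper. Res.}, vol. 64, 2016.
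\bibitem{CKR} G. Conforti, T. Kosenkova and S. Roelly, ``Conditioned point processes with application to L\'evy bridges,'' arXiv:1801.07600.
\bibitem{FT} J. E. Figueroa-L\'opez and P. Tankov, ``Small-time asymptotics of stopped L\'evy bridges and simulation schemes with controlled bias,'' \emph{Bernoulli}, vol. 20, pp. 1126--1164, 2014.
\bibitem{LMC} J. Lee, X. Miscouridou and F. Caron, ``A unified construction for series representations and finite approximations of completely random measures,'' arXiv:1905.10733.
\bibitem{AK} S. Asmussen and D. P. Kroese, ``Improved algorithms for rare event simulation with heavy tails,'' \emph{Adv. Appl. Probab.}, vol. 38, pp. 545--558, 2006.
\bibitem{Dev} L. Devroye, \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem{Nag} S. V. Nagaev, ``Large deviations of sums of independent random variables,'' \emph{Ann. Probab.}, vol. 7, pp. 745--789, 1979.
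\bibitem{GLT} T. Grzywny, {\L}. Le\.zaj and B. Trojan, ``Transition densities of subordinators of positive order,'' arXiv:1812.06793.
\bibitem{CK} S. Cho and P. Kim, ``Estimates on transition densities of subordinators with jumping density decaying in mixed polynomial orders,'' arXiv:1912.10565.
\bibitem{Bon} L. Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Springer, 1992.
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press, 1944.
\bibitem{Fre} P. Freitas, ``Sharp bounds for the modulus and phase of Hankel functions with applications to Jaeger integrals,'' \emph{Math. Comp.}, vol. 87, pp. 289--308, 2018.
\bibitem{DLMF} F. W. J. Olver \emph{et al.}, Eds., \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.
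\bibitem{MY} D. B. Madan and M. Yor, ``Representing the CGMY and Meixner L\'evy processes as time changed Brownian motions,'' \emph{J. Comput. Finance}, vol. 12, 2008.
\bibitem{AR} C. Andrieu and G. O. Roberts, ``The pseudo-marginal approach for efficient Monte Carlo computations,'' \emph{Ann. Statist.}, vol. 37, pp. 697--725, 2009.
\end{thebibliography}

\end{document}
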